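\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Nef}{Nef}

\title{A finiteness theorem for Gizatullin's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, apart from finitely many Picard lattices, the automorphisms of a smooth quartic surface of Picard number at least three that are induced by Cremona transformations form a subgroup of infinite index. More precisely, once the discriminant exceeds an explicit bound, there is a non-abelian free group of automorphisms none of whose non-trivial elements extends birationally to any smooth rationally connected threefold containing the surface as an anticanonical divisor. We also determine, in every Picard number, exactly which smooth quartics $S$ give a birationally superrigid pair $(\PP^3,S)$.
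\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. For a smooth quartic surface $S\subset\PP^3$, let $\Cr(S)\subset\Aut(S)$ be the subgroup of automorphisms that are restrictions of Cremona transformations of $\PP^3$. Gizatullin asked whether $\Cr(S)=\Aut(S)$. We write $\rho$ for the Picard number of $S$, and $\Delta(L)$ for the absolute value of the determinant of a lattice $L$.

\subsection*{Previous results}
Takahashi \cite{Ta} proved that if every curve of degree $<16$ on $S$ is a complete intersection of $S$ with another surface, then every Cremona transformation preserving $S$ is linear. Oguiso \cite{Og1} used this to give a negative answer to Gizatullin's question for one lattice of rank two. In \cite{Og2} he gave rank two examples in which the answer is negative for every quartic embedding, and a rank three example in which it is positive. Paiva and Quedo \cite{PQ} treated all rank two lattices of discriminant $>233$.

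The strongest result for quartics that I know is due to Araujo, Paiva and Zikas \cite[Theorem 2]{APZ}, and it concerns $\rho=2$. If $\Delta(\Pic S)>57$ or $\Delta(\Pic S)=52$, then no non-trivial Cremona transformation preserves $S$. Otherwise $\Cr(S)$ contains all symplectic and anti-symplectic automorphisms. They suggest that for all $\rho\ge2$ the answer to Gizatullin's question should be ``almost never''. The recent preprint \cite{Fano} studies the analogous problem in Fano threefolds. (I have seen only part of it, and nothing from it is used here.)

For $\rho\ge3$, a large discriminant does not imply Takahashi's hypothesis. Indeed, there are quartics of arbitrarily large discriminant that contain a line and have infinite $\Cr(S)$; see Proposition \ref{example}. So the arguments used in rank two cannot give a finiteness theorem in higher rank.

\subsection*{New results}
Call an automorphism $g$ of a K3 surface $S$ \emph{ambient} if there are a smooth projective rationally connected threefold $X$, an embedding $S\subset X$ with $S\in|-K_X|$, and a birational self-map of $X$ that restricts to $g$. The threefold and the embedding may depend on $g$.

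\begin{mainthm}\label{A}
Let $S$ be a smooth quartic surface or, more generally, a K3 surface with an ample class $h$ such that $h^2\le64$. Assume that
\[
\rho\ge3\qquad\text{and}\qquad \Delta(\Pic S)>10^{66(2^\rho-1)}.
\]
Then $\Aut(S)$ contains a free group of rank two in which no element other than the identity is ambient.
\end{mainthm}

The condition $h^2\le 64$ covers the smooth anticanonical surfaces of all smooth Fano threefolds. No generality assumption is made on $S$, and none on the curves it contains. In particular, the expectation of \cite{APZ} holds in the following form.

\begin{maincor}\label{B}
\begin{enumerate}
\item Only finitely many lattices occur as $\Pic S$ for a smooth quartic $S$ with $\rho\ge3$ and $[\Aut(S):\Cr(S)]<\infty$.
\item Only finitely many lattices occur as $\Pic S$ for a smooth quartic $S$ with $\Cr(S)=\Aut(S)\ne\{1\}$.
\item Up to projective equivalence, only finitely many smooth quartics with $\rho=20$ have $[\Aut(S):\Cr(S)]<\infty$.
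\end{enumerate}
\end{maincor}

I have not tried to optimize the bound in Theorem \ref{A}, and I do not determine these finite lists.

The second theorem replaces Takahashi's criterion by a necessary and sufficient one. It extends the rigidity part of \cite{APZ} from $\rho=2$ to all $\rho$. Call $(\PP^3,S)$ \emph{superrigid} if every volume preserving birational map from it to a Mori fibred Calabi--Yau pair, in the sense of \cite{CK}, is an isomorphism. In that case every Cremona transformation that restricts to an automorphism of $S$ is linear, so $\Cr(S)$ is finite.

\begin{mainthm}\label{C}
Let $S$ be any smooth quartic, with hyperplane class $h$. For $z\in\Pic S$ put $r(z)=(z\cdot h)^2-4z^2$. The following are equivalent.
\begin{enumerate}
\item[(a)] The pair $(\PP^3,S)$ is superrigid.
\item[(b)] Every irreducible curve on $S$ of degree $\le7$, or of degree $8$ and arithmetic genus $\ge2$, is a complete intersection of $S$ with another surface.
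\item[(c)] There is no $z\in\Pic S$ with $0<r(z)\le57$ and $r(z)\ne52$.
\end{enumerate}
\end{mainthm}

\subsection*{Method}
As in \cite{APZ}, we start from the Sarkisov program of Corti and Kaloghiros, but we do not classify links. We show that each link moves a certain class on $S$ only inside a sublattice of bounded discriminant. The maximal such sublattices define subspaces of hyperbolic space that are far apart except in the cusps. This confines the axis of every loxodromic ambient automorphism to a neighbourhood of these subspaces and cusps, by a broken geodesic argument familiar from combination theorems for Kleinian groups. A local version of Nikulin's method of narrow parts of polyhedra \cite{Ni} then produces automorphisms whose axes leave that neighbourhood.

\subsection*{Notation}
Put $N=\Pic S$. Let $\cC\subset N_\RR$ be the closure of the positive cone, and let $N^+=(N\cap\cC)\setminus\{0\}$. Let $\cI$ be the set of primitive isotropic vectors in $N^+$, and $\cR$ the set of classes of $(-2)$-curves. We use \cite{Hu} for standard facts on K3 surfaces and \cite{KM} for the minimal model program.

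\section{Sarkisov links seen from the K3 surface}

A \emph{model} of $S$ is a triple $(X,D,f)$ of the following kind:
\begin{itemize}
\item $X$ is a projective, rationally connected, $\QQ$-factorial terminal threefold;
\item $D\subset X$ is a prime divisor such that $K_X+D\sim0$ and $(X,D)$ is canonical;
\item $f\colon S\to D\subset X$ is a birational morphism onto $D$.
\end{itemize}
A \emph{map of models} is a birational map $\varphi\colon X\dashrightarrow X'$ with $\varphi\circ f=f'$. It is an isomorphism at the generic point of $D$. It is also volume preserving (compare \cite{ACM}). Indeed, on a common resolution $W$, the $3$-forms with divisors $-D$ and $-D'$ both pull back to elements of the one-dimensional space $H^0(K_W+D_W)$, where $D_W$ is the strict transform of $D$.

Conversely, consider a volume preserving map from a model to a Calabi--Yau pair $(X',D')$ with $X'$ projective, $\QQ$-factorial and terminal. The only divisorial valuation of negative discrepancy is that of $D$, and $D'\neq0$ because $X'$ is terminal and uniruled. So $D'$ is the transform of $D$, and $(X',D')$ is canonical. By adjunction $D'$ is normal, with Du Val singularities and trivial canonical class. Hence its minimal resolution is $S$, and $(X',D')$ is again a model.

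We use three known results.
\begin{enumerate}
\item[(CK)] A volume preserving birational map between Mori fibred Calabi--Yau pairs is a composition of volume preserving Sarkisov links \cite{CK}.
\item[(WF)] If $Y$ is a $\QQ$-factorial terminal projective threefold with $-K_Y$ nef and big, then the Cartier index $i_Y$ of $K_Y$ is at most $840$ \cite[Proposition 2.4]{CJ}, and $(-K_Y)^3\le324$ \cite{JZ}.
\item[(MP)] If a terminal threefold is a Mori fibre space over a surface $B$, then $B$ has Du Val singularities \cite[Theorem 1.2.7]{MP}.
\end{enumerate}

Recall the shape of a link between Mori fibred models $\pi\colon X\to B$ and $\pi'\colon X'\to B'$. There are contractions $B\to T\leftarrow B'$ and a sequence
\[
Y_0\dashrightarrow Y_1\dashrightarrow\dots\dashrightarrow Y_k
\]
of flips, flops and inverse flips over $T$. All the $Y_j$ are models. Either $Y_0=X$, or $Y_0\to X$ is a $K$-negative extremal divisorial contraction; likewise for $Y_k$ and $X'$.

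Suppose that $T$ is a point. Then $\rho(Y_j)=2$, and $Y_0$ has a $K$-negative extremal contraction $\psi$ of one of two kinds. Either $B$ is a point and $\psi\colon Y_0\to X$ is divisorial, or $Y_0=X$, $\psi=\pi$ and $\rho(B)=1$. Define $\psi'$ on $Y_k$ in the same way. Let $A$ and $A'$ be pullbacks of ample classes under $\psi$ and $\psi'$, and identify the divisor classes of all the $Y_j$. If $A$ and $A'$ are proportional, then the link identifies the targets of $\psi$ and $\psi'$, and we call it \emph{trivial}.

\begin{lemma}\label{weak}
In a non-trivial link over a point, $-K=\alpha A+\alpha'A'$ with $\alpha,\alpha'>0$, and $-K_{Y_j}$ is nef and big for some $j$.
\end{lemma}

\begin{proof}
The classes $A,A'$ form a basis. Let $\gamma$ be a general curve contracted by $\psi$. Such curves cover at least a divisor, and a multiple of $A'$ has no fixed component, so $A'\cdot\gamma\ge0$. Since $A\cdot\gamma=0$ and $-K\cdot\gamma>0$, we get $\alpha'>0$. By symmetry $\alpha>0$, so $-K$ is big. The nef cones of consecutive $Y_j$ share a ray. Their union is therefore a convex plane cone containing $A$ and $A'$, and hence $-K$.
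\end{proof}

Let $\pi\colon X\to B$ be a Mori fibred model. The divisor $D$ is $\pi$-ample, so $\pi\circ f$ is surjective. Call $b\in N^+$ a \emph{distinguished class} of this model if it is a positive multiple of
\begin{itemize}
\item $f^*(-K_X)$, when $B$ is a point;
\item the pullback to $S$ of an ample class on $B$, when $\dim B>0$.
\end{itemize}

\begin{lemma}\label{bounded}
For a non-trivial link over a point, there are $v\in N^+$ and distinguished classes $b,b'$ of the two ends such that
\[
0<v^2\le10^9,\qquad v\cdot b\le10^9,\qquad v\cdot b'\le10^9 .
\]
\end{lemma}

\begin{proof}
Let $Y=Y_j$ be as in Lemma \ref{weak}. Put $a=f_Y^*(-K_Y)$ and $v=i_Ya$. Then $a^2=(-K_Y)^3$, so (WF) gives $0<v^2\le840^2\cdot324<10^9$.

We claim that $f^*(-K_X)-a$ is $\QQ$-effective. Take $m$ such that $|-mK_Y|$ is free, and a general member $G$ of it. The map $Y\dashrightarrow X$ extracts no divisor, so the image $G_X$ of $G$ lies in $|-mK_X|$. It does not contain $D$. The effective $\QQ$-divisors $f^*G_X$ and $f_Y^*G$ agree on a dense open subset of $S$ that does not depend on $G$. As $G$ is general, every component of $f_Y^*G$ meets this subset. Thus $f^*G_X\ge f_Y^*G$, which proves the claim.

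Consequently, if $M$ is a nef Cartier divisor on $X$ and $b=f^*M$, then
\[
v\cdot b\le 840\,f^*(-K_X)\cdot b=840\,K_X^2\cdot M .
\]
It suffices to choose $M$ with $b$ distinguished and $K_X^2\cdot M\le840\cdot324$.

If $B$ is a point, take $M=-i_XK_X$ and use (WF). If $B$ is a curve, take a general fibre. This is a del Pezzo surface, so $K_X^2\cdot M\le9$.

If $B$ is a surface, then it is rational, of Picard number one, and Du Val by (MP). So $-K_B$ is ample and Cartier, with $K_B^2\le9$. Take $M=\pi^*(-K_B)$. For $m\gg0$ and a general $C\in|-mK_B|$, the surface $P=\pi^{-1}(C)$ is smooth and birationally ruled over $C$. Therefore
\[
K_X^2\cdot P=(K_P-P|_P)^2=K_P^2+4C^2\le8(1-g(C))+4C^2=-4K_B\cdot C .
\]
Hence $K_X^2\cdot M\le4K_B^2\le36$. The same argument at the other end gives $b'$.
\end{proof}

\section{Small sublattices}

Let $\HH=\{x\in\cC:x^2=1\}$ be hyperbolic space, with $\cosh d(x,x')=x\cdot x'$. Each $x\in\HH$ defines a Euclidean norm on $N_\RR$ by
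\[
\|z\|_x^2=2(z\cdot x)^2-z^2 .
\]
These norms satisfy
\begin{equation}\label{norms}
|z\cdot z'|\le\|z\|_x\|z'\|_x,\qquad \|z\|_{x'}\le e^{d(x,x')}\|z\|_x .
\end{equation}
For $F\in\cI$ we have $\|F\|_x=\sqrt2\,(x\cdot F)$. So $\log(x\cdot F)$ is a $1$-Lipschitz function of $x$, and
\begin{equation}\label{cusps}
1\le F\cdot F'\le2(x\cdot F)(x\cdot F')\qquad\text{for distinct }F,F'\in\cI .
\end{equation}
Put
\[
\eps=10^{-6},\qquad \beta_k=10^{66(2^k-1)},\qquad\text{so that}\qquad\beta_{k+1}=10^{66}\beta_k^2 .
\]
A primitive sublattice $L\subset N$ is \emph{small} if it contains a vector of positive square and $\Delta(L)\le\beta_{\operatorname{rk}L}$. A \emph{maximal lattice} is a small sublattice that is not contained in any other small sublattice. The discriminant hypothesis of Theorem \ref{A} says that $N$ is not small.

For small $L$ put $\HH_L=\HH\cap L_\RR$. If $x\in\HH_L$, then the Gram determinant of $L$ for $\|\cdot\|_x$ equals $\Delta(L)$.

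\begin{lemma}\label{absorb}
Let $L$ be a maximal lattice of rank $k$, and let $x\in\HH_L$. Then $\|z\|_x^2>10^{66}\beta_k$ for all $z\in N\setminus L$.
\end{lemma}

\begin{proof}
The saturation of $L+\ZZ z$ has rank $k+1$ and is not small. Therefore
\[
\beta_{k+1}<\Delta(L+\ZZ z)\le\Delta(L)\,\|z\|_x^2\le\beta_k\|z\|_x^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{separate}
Let $L\neq L'$ be maximal lattices.
\begin{enumerate}
\item If $x\in\HH_L$ and $x\cdot F\ge\eps$ for all $F\in\cI$, then $d(x,\HH_{L'})>16$.
\item If $L\cap L'$ meets $N^+$, then it meets $\cI$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $x'\in\HH_{L'}$ and $d(x,x')\le16$. Then $x\cdot F$ and $x'\cdot F$ are at least $\eps e^{-16}$ for all $F\in\cI$. We use only this symmetric statement, so we may assume $k'=\operatorname{rk}L'\le k=\operatorname{rk}L$.

Let $\lambda_1\le\dots\le\lambda_{k'}$ be the successive minima of $(L',\|\cdot\|_{x'})$. By \eqref{norms}, a lattice vector of norm $<1$ is isotropic. By \eqref{cusps}, any two such vectors are proportional. Hence $\lambda_1\ge\eps e^{-16}$, and $\lambda_i\ge1$ for $i\ge2$. Since $k'\le20$, Minkowski's second theorem gives $(\lambda_1\cdots\lambda_{k'})^2\le20^{20}\Delta(L')$. Thus
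\[
\lambda_{k'}^2\le20^{20}\eps^{-2}e^{32}\beta_k .
\]
By maximality $L'\not\subset L$, and $L$ is primitive. So some $z\in L'\setminus L$ has $\|z\|_{x'}\le\lambda_{k'}$. Then
\[
\|z\|_x^2\le20^{20}\,10^{12}\,e^{64}\beta_k<10^{66}\beta_k ,
\]
which contradicts Lemma \ref{absorb}.

(2) We may assume that there is a point $x\in\HH_L\cap\HH_{L'}$. By (1), $x\cdot F<\eps$ for some $F\in\cI$. Lemma \ref{absorb} gives $F\in L\cap L'$.
\end{proof}

Let $\approx$ be the equivalence relation on $N^+$ generated by declaring $b\approx b'$ when $b$ and $b'$ are proportional or lie in a common small sublattice. It is invariant under $\Aut(S)$.

\begin{proposition}\label{chain}
If $g$ is ambient, then $b\approx g^*b$ for some $b\in N^+$.
\end{proposition}

\begin{proof}
First, all distinguished classes of one Mori fibred model $X\to B$ are equivalent. If $\dim B\le1$, they are proportional. If $\dim B=2$, then $S\to B$ has degree two and defines an involution $\iota$ of $S$. As $B$ is rational, $\iota$ is anti-symplectic. So $H^2(S,\ZZ)^\iota$ is a primitive sublattice of $N$, and it contains an ample class. It is $2$-elementary, being the fixed lattice of an involution of a unimodular lattice. Its discriminant is thus at most $2^{20}$, so it is small. It contains every class pulled back from $B$.

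Next, the distinguished classes of the two ends of a link over $T$ are equivalent.
\begin{itemize}
\item If $\dim T>0$, let $t\in N^+$ be the pullback of an ample class on $T$. By the previous paragraph, $t$ is equivalent to the distinguished classes of both ends.
\item If $T$ is a point and the link is trivial, the two ends have the same distinguished classes.
\item Otherwise take $v,b,b'$ as in Lemma \ref{bounded}. The saturation of $\ZZ v$ is small, so $v$ lies in a maximal lattice $L$. At $x=v/\sqrt{v^2}$ we have $\|b\|_x^2,\|b'\|_x^2\le2\cdot10^{18}$. Hence $b,b'\in L$ by Lemma \ref{absorb}.
\end{itemize}

Now let $g$ be induced by a birational self-map of a smooth rationally connected threefold in which $S$ is anticanonical. Run a minimal model program on this threefold. Its steps are volume preserving, because $K+S\sim0$. It ends with a Mori fibred model $(X,D,f)$, and the self-map becomes a map of models $(X,D,f)\dashrightarrow(X,D,f\circ g)$. If $b$ is distinguished for the first model, then $g^*b$ is distinguished for the second. By (CK), $b\approx g^*b$.
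\end{proof}

\section{Axes of ambient automorphisms}

The group $\Aut(S)$ acts on $\HH$, by $g\mapsto(g^{-1})^*$, through a discrete group of isometries. For $F\in\cI$, let $O_F$ be the horoball $\{x\in\HH:x\cdot F\le\eps\}$. Define the $\Aut(S)$-invariant set
\[
Z=\bigcup_{L\ \mathrm{maximal}}\HH_L\ \cup\ \bigcup_{F\in\cI}O_F .
\]
We need a standard fact on broken geodesics, with explicit constants.

\begin{lemma}\label{broken}
Let $x_0,\dots,x_n$ be the vertices of a broken geodesic in $\HH$ whose segments have length $\ge3$ and whose angles are $\ge\pi/2$. Then every point of $[x_0,x_n]$ is within distance $2$ of the broken geodesic.
\end{lemma}

\begin{proof}
If a hyperbolic triangle has a side of length $\ell$ with adjacent angles $\theta,\theta'$, the second cosine law gives
\begin{equation}\label{triangle}
\tan(\theta/2)\tan(\theta'/2)\le e^{-\ell}.
\end{equation}
In particular, $\ell\ge3$ and $\theta\ge\pi/3$ imply $\theta'\le\pi/12$.

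We claim that $\angle x_0x_ix_{i-1}\le\pi/12$ for $i\ge1$. This is clear for $i=1$. If it holds for $i$, then $\angle x_0x_ix_{i+1}\ge5\pi/12$, and the triangle $x_0x_ix_{i+1}$ gives it for $i+1$. Symmetrically, $\angle x_nx_ix_{i+1}\le\pi/12$. Hence $\angle x_0x_ix_n\ge\pi/3$ for $0<i<n$.

Let $z_i$ be the point of $[x_0,x_n]$ nearest to $x_i$. If $z_i\neq x_i$, then one of the triangles $x_iz_ix_0$ and $x_iz_ix_n$ has angle $\ge\pi/6$ at $x_i$ and angle $\ge\pi/2$ at $z_i$. By \eqref{triangle}, $e^{-d(x_i,z_i)}\ge\tan(\pi/12)>e^{-2}$. The segments $[z_i,z_{i+1}]$ cover $[x_0,x_n]$. By convexity of the distance, each is within distance $2$ of $[x_i,x_{i+1}]$.
\end{proof}

\begin{proposition}\label{axis}
If $g$ is ambient and acts loxodromically on $\HH$, then every point of its axis is within distance $2$ of $Z$.
\end{proposition}

\begin{proof}
Take $b$ as in Proposition \ref{chain}. All the vectors $g^nb$, $n\in\ZZ$, are equivalent. A loxodromic isometry fixes no vector of $N^+$, so $gb$ is not proportional to $b$. Therefore $b$ lies in a maximal lattice $L$.

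There is $x\in\HH_L$ with $x\cdot F\ge1/10$ for all $F\in\cI$. To see this, start with any $x\in\HH_L$. If $x\cdot F<1/10$ for some $F$, then $F\in L$ by Lemma \ref{absorb}. Move $x$ in $\HH_L$ directly away from $F$ until $x\cdot F=1/10$, and apply \eqref{cusps}.

Fix $n>0$. Since $g^{-n}b\approx g^nb$, there is a sequence of maximal lattices
\[
g^{-n}L=L_0,\ L_1,\ \dots,\ L_m=g^nL
\]
in which consecutive terms share a vector of $N^+$. Choose one with $m$ minimal. Consecutive terms are then distinct, so Lemma \ref{separate}(2) gives $F_i\in\cI\cap L_{i-1}\cap L_i$. By minimality, $F_i\ne F_{i+1}$.

If $m=0$, then $[g^{-n}x,g^nx]\subset Z$. If $m>0$, consider the broken geodesic with vertices
\[
g^{-n}x,\ a_1,\ c_1,\ a_2,\ c_2,\ \dots,\ a_m,\ c_m,\ g^nx ,
\]
where $a_i,c_i\in\partial O_{F_i}$ are defined as follows. The point $a_1$ lies on the ray from $g^{-n}x$ to $F_1$. The points $c_i$ and $a_{i+1}$ lie on the geodesic from $F_i$ to $F_{i+1}$. The point $c_m$ lies on the ray from $g^nx$ to $F_m$. Thus $a_i\in\HH_{L_{i-1}}$ and $c_i\in\HH_{L_i}$.

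The segment $[a_i,c_i]$ lies in the convex set $O_{F_i}$. Each remaining segment lies in some $\HH_{L_i}$. So the broken geodesic is contained in $Z$. We check the hypotheses of Lemma \ref{broken}.
\begin{itemize}
\item The first and last segments have length at least $\log(1/(10\eps))>3$.
\item By \eqref{cusps}, the distance between $O_{F_i}$ and $O_{F_{i+1}}$ is at least $\log(1/(2\eps^2))>3$.
\item By \eqref{cusps}, $a_i\cdot F\ge\eps$ for all $F\in\cI$. So $d(a_i,c_i)>16$ by Lemma \ref{separate}(1).
\item At $a_i$ and at $c_i$, one segment lies in $O_{F_i}$ and the other is the outward normal to $\partial O_{F_i}$. So the angle is at least $\pi/2$.
\end{itemize}
Hence $[g^{-n}x,g^nx]$ is within distance $2$ of $Z$. As $n\to\infty$, these segments converge to the axis of $g$.
\end{proof}

\section{The limit set of the automorphism group}

Fix $q\in\HH$. Give $q^\perp$ the Euclidean product $\langle w,w'\rangle=-w\cdot w'$, and identify the sphere at infinity with $\Sigma=\{q+w:w\in q^\perp,\ |w|=1\}$. The \emph{limit set} $\Lambda\subset\Sigma$ is the compact set of accumulation points of the vectors $gq/(gq\cdot q)$, $g\in\Aut(S)$.

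\begin{proposition}\label{limit}
Assume that $\rho\ge3$, that $\Delta(N)>19^\rho$, and that $\delta\cdot q\ge100$ for all $\delta\in\cR$. Then for every unit vector $u\in q^\perp$ there is $q+w\in\Lambda$ with $\angle(u,w)\le\pi/6$.
\end{proposition}

\begin{proof}
Put $y=-2u-\sqrt3\,q$. Then $y^2=-1$ and $y\cdot(q+w)=2\langle u,w\rangle-\sqrt3$. Suppose the statement fails, so that $y$ is negative on $\Lambda$. We shall show that $\Delta(N)\le19^\rho$.

\smallskip\emph{Step 1: finiteness on the side $y\ge0$.}
By Sterk's theorem (\cite{St}, \cite[Chapter 8, \S4]{Hu}), $\cR$ consists of finitely many $\Aut(S)$-orbits, and $\Nef(S)$ is the closure of the cone generated by a set $V\subset N^+$ that consists of finitely many orbits.

Let $z_i$ be distinct elements of $V\cup\cR$. Their squares are bounded and $z_i\cdot q>0$, so $z_i\cdot q\to\infty$. We claim that every accumulation point $\eta$ of $z_i/(z_i\cdot q)$ lies in $\Lambda$. Certainly $\eta\in\Sigma$. After passing to a subsequence, $z_i=g_iz$ for a fixed $z$, and $g_iq/(g_iq\cdot q)\to\xi\in\Lambda$. Since $g_iz\cdot g_iq$ is constant, $\eta\cdot\xi=0$. Hence $\eta=\xi$.

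The class $q$ is ample, so $\Lambda\subset\Nef(S)$. The claim shows that $\{z/(z\cdot q):z\in V\}\cup\Lambda$ is compact, and so is its convex hull. We conclude:
\begin{enumerate}
\item[(i)] $\Nef(S)$ is the convex cone generated by $V\cup\Lambda$;
\item[(ii)] only finitely many $z\in V\cup\cR$ satisfy $z\cdot y\ge0$.
\end{enumerate}

\smallskip\emph{Step 2: choice of a wall.}
Isotropic rays are extremal in $\cC$. By (i) and (ii), only finitely many points of $\Sigma$ with $y\ge0$ are nef. As $\dim\Sigma\ge1$, there is a non-nef $q+w\in\Sigma$ with $|w-u|<1/200$. Choose $\delta_0\in\cR$ with $\delta_0\cdot(q+w)<0$, and write $\delta_0=aq+z$ with $z\in q^\perp$. Then $a\ge100$, $|z|=\sqrt{a^2+2}\le2a$, and $\langle z,w\rangle>a$. Hence $\langle z,u\rangle>0.99a$, and
\[
\delta_0\cdot y=2\langle z,u\rangle-\sqrt3\,a>24 .
\]
By (ii), the function $\delta\mapsto\delta\cdot y$ attains a maximum $M>24$ on $\cR$. Fix $\delta\in\cR$ with $\delta\cdot y=M$.

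For any $\delta'\in\cR$, put $m=\delta'\cdot y$. The projection $p'=y+\frac m2\delta'$ of $y$ to $\delta'^\perp$ satisfies
\[
p'^2=\tfrac12m^2-1,\qquad p'\cdot q=\tfrac m2\,(\delta'\cdot q)-\sqrt3 .
\]
If $|m|\ge2$, then $mp'$ lies in the interior of $\cC$. This gives:
\begin{enumerate}
\item[(iii)] if $|\delta'\cdot y|\ge2$, then $y$ has the strict sign of $\delta'\cdot y$ on $(\cC\cap\delta'^\perp)\setminus\{0\}$.
\end{enumerate}

\smallskip\emph{Step 3: the neighbouring walls.}
Let $\Phi=\Nef(S)\cap\delta^\perp$. Near a class of positive square, the nef cone is cut out by finitely many elements of $\cR$. The class $q+\frac12(\delta\cdot q)\delta\in\Phi$ has positive square and is positive on $\cR\setminus\{\delta\}$. So $\dim\Phi=\rho-1$. By (iii), $y$ is positive on $\Phi\setminus\{0\}$. By (i) and (ii), $\Phi$ is therefore generated by finitely many elements of $V$.

Every facet of $\Phi$ lies in $\delta'^\perp$ for some $\delta'\in\cR\setminus\{\delta\}$. If the relative interior of the facet contains a class of positive square, this follows from the local description of the nef cone. Otherwise the facet is a rational isotropic nef ray. It then defines a genus one fibration with $\delta$ in a reducible fibre, and we take for $\delta'$ another component of that fibre.

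The cone $\Phi$ contains no line. So among these curves $\delta'$ we can choose $\delta_1,\dots,\delta_{\rho-1}$ that form, together with $\delta$, a basis of $N_\QQ$. Each $\delta+\delta_i$ is orthogonal to a non-zero vector of $\cC$. Thus $(\delta+\delta_i)^2\le0$, and $0\le\delta\cdot\delta_i\le2$. Also $\delta_i\cdot y>-2$ by (iii), because $y$ is positive on $\Phi\setminus\{0\}$. Finally, $\delta_i\cdot y\le M$ by the choice of $\delta$.

Put $p=y+\frac M2\delta$ and $x=p/\sqrt{p^2}\in\HH$. Then $p\cdot\delta=0$ and $-2<p\cdot\delta_i\le2M$. Hence
\[
\|\delta\|_x^2=2,\qquad \|\delta_i\|_x^2\le2+\frac{8M^2}{M^2/2-1}<19 .
\]
Hadamard's inequality gives $\Delta(N)\le19^\rho$, a contradiction.
\end{proof}

\section{Proofs of Theorem \ref{A} and Corollary \ref{B}}

\begin{proof}[Proof of Theorem \ref{A}]
\emph{Step 1: a point far from $Z$ and from all walls.}
The class $h$ lies in a maximal lattice $L$, and $L\ne N$ because $N$ is not small. Choose $u\in L_\RR^\perp$ with $u^2=-1$, and put
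\[
p=h/\sqrt{h^2},\qquad q=(\cosh8)\,p+(\sinh8)\,u .
\]
Let $z\in\cR\cup\cI$. Since $h$ is ample and $h^2\le64$, we have $z\cdot p\ge1/8$. We claim that
\begin{equation}\label{hundred}
z\cdot q\ge100 .
\end{equation}
If $z\in L$, then $z\cdot q\ge(\cosh8)/8>100$. If $z\notin L$, then for all $x\in[p,q]$, Lemma \ref{absorb} and \eqref{norms} give
\[
2(z\cdot x)^2=\|z\|_x^2+z^2\ge e^{-16}10^{66}-2 .
\]
So $|z\cdot x|>100$ along $[p,q]$. The sign is positive at $p$, and \eqref{hundred} follows.

We have $d(q,\HH_L)=d(q,p)=8$. For any other maximal lattice $L'$, Lemma \ref{separate}(1) gives $d(p,\HH_{L'})>16$, so $d(q,\HH_{L'})>8$. By \eqref{hundred}, $d(q,O_F)\ge\log(100/\eps)>8$ for all $F\in\cI$. Hence $d(q,Z)\ge8$.

\smallskip\emph{Step 2: automorphisms that are not ambient.}
Let $U^+,U^-\subset\Sigma$ be two open caps of angular radius $\pi/4$, as seen from $q$, with antipodal centres. A geodesic from $U^-$ to $U^+$ subtends an angle $\theta\ge\pi/2$ at $q$. Its distance $t$ from $q$ satisfies $\cosh t=1/\sin(\theta/2)\le\sqrt2$, so $t<1$. By Proposition \ref{axis} and the invariance of $Z$, we obtain:
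\begin{quote}
$(*)$ If a loxodromic $g\in\Aut(S)$ has one fixed point in $U^+$ and the other in $U^-$, then no conjugate of $g$ is ambient.
\end{quote}

\smallskip\emph{Step 3: the free group.}
By \eqref{hundred} and Proposition \ref{limit}, $\Lambda$ meets every closed cap of radius $\pi/6$. So $\Lambda$ meets $U^+$ and $U^-$, and it has more than two points. Thus $\Aut(S)$ acts through a non-elementary discrete group. For such a group $\Lambda$ is perfect, and the pairs of fixed points of loxodromic elements are dense in $\Lambda\times\Lambda$ (see \cite[\S2]{Eb}). We can therefore choose loxodromic $g_1,g_2\in\Aut(S)$ with four distinct fixed points, the attracting ones in $U^+$ and the repelling ones in $U^-$.

For $s\in\{g_1^{\pm1},g_2^{\pm1}\}$ choose pairwise disjoint closed caps $W_s$ centred at the attracting points, with $W_{g_i^{\pm1}}\subset U^\pm$. Replace $g_1,g_2$ by high powers. Then each $s$ maps $W_{s'}$ into $W_s$ as a strict contraction whenever $s'\ne s^{-1}$. By the ping-pong lemma, $g_1$ and $g_2$ freely generate a free group.

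A reduced word that begins and ends with the same letter $s$ contracts $W_s$ into itself, and its inverse contracts $W_{s^{-1}}$ into itself. Such a word is therefore loxodromic and satisfies the hypothesis of $(*)$.

Let $\Gamma=\langle g_1^2,g_2^2\rangle$. Every non-trivial element of $\Gamma$ is conjugate to a cyclically reduced word beginning with $ss$ for some letter $s$. Moving the first letter to the end gives a conjugate that begins and ends with $s$. By $(*)$, no non-trivial element of $\Gamma$ is ambient.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Elements of $\Cr(S)$ are ambient. If Theorem \ref{A} applies, then $\Gamma\cap\Cr(S)=\{1\}$, so $\Cr(S)$ has infinite index. There are only finitely many lattices of bounded rank and discriminant, which gives (1).

For (2), it remains to treat $\rho\le2$. There is one lattice with $\rho=1$. If $\rho=2$ and $\Cr(S)\ne\{1\}$, then $\Delta(N)\le57$ by \cite[Theorem 2]{APZ}.

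For (3), a K3 surface with $\rho=20$ is determined by its oriented transcendental lattice \cite{SI}, which has discriminant $\Delta(N)$. So finitely many surfaces occur. Each has finitely many ample classes of square $4$ up to automorphisms \cite{St}.
\end{proof}

\section{Proof of Theorem \ref{C}}

The class $h$ is primitive and $S$ is projectively normal. So a curve on $S$ is a complete intersection if and only if its class is proportional to $h$. Call an irreducible curve \emph{special} if it is not a complete intersection. By the Hodge index theorem, $\sqrt r$ is a seminorm on $N_\RR$ with kernel $\RR h$. For $z\in N$ we have $r(z)\equiv(z\cdot h)^2\pmod 8$. An irreducible curve of degree $d$ has $r\le d^2+8$.

\subsection*{(b)$\Leftrightarrow$(c)}
A special curve of degree $d\le7$ has $0<r\le57$. The value $52$ would force $d\in\{2,6\}$, where $r\le44$. A special curve of degree $8$ and arithmetic genus $\ge2$ has $0<r\le56$ and $8\mid r$. So (c) implies (b).

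Conversely, let $z$ violate (c). Replacing $z$ by $\pm z+kh$, we may assume that its degree is $6$, $7$ or $8$. Then $r(z)$ is at most $44$, $57$ or $56$ respectively. So $z^2\ge-2$ in the first two cases, and $z^2\ge2$ in the third. By Riemann--Roch $z$ is effective, and an effective representative has a special component. Either this component has degree $\le7$, or it has class $z$, degree $8$ and arithmetic genus $\ge2$. So (b) fails.

\subsection*{(b) and (c) imply (a)}
Suppose that $(\PP^3,S)$ is not superrigid. By (CK) there is a non-trivial link over a point that starts with a divisorial contraction $Y_0\to\PP^3$. Its exceptional divisor $E$ has discrepancy $0$ for $(\PP^3,S)$. Since $S$ is smooth, a divisor whose centre is a point, or is a curve not contained in $S$, has positive discrepancy. So the centre of $E$ is a curve $C\subset S$, and $Y_0\to\PP^3$ is the blow-up of $C$ over its generic point.

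Thus $-K_{Y_0}=4H-E$, where $H$ is the hyperplane class. Choose $A'$ to be free on $Y_k$, and write $A'=nH-mE$. Lemma \ref{weak} gives $m>0$ and $n<4m$. We obtain a linear system $\mathcal M$ of surfaces of degree $n$, without fixed components, of multiplicity $m$ along $C$.

If $C$ were the complete intersection of $S$ with a surface of degree $t$, then intersecting that surface with a general member of $\mathcal M$ would give $nt\ge4tm$. So $C$ is special. Its degree $d$ is at least $8$ by (b). Restricting $\mathcal M$ to $S$ shows that
\[
z=\tfrac nm\,h-C
\]
is $\QQ$-effective.

By (b), every irreducible curve $C'$ on $S$ satisfies $\sqrt{r(C')}\le\sqrt{9/8}\;(C'\cdot h)$. By the triangle inequality, the same holds for every $\QQ$-effective class. Since $0\le z\cdot h<16-d$, we get
\[
r(C)=r(z)<\tfrac98(16-d)^2 .
\]
If $d\ge10$, then $r(C)\le40$. If $d=9$, then $r(C)$ is odd and at most $55$. Both contradict (c). So $d=8$ and $r(C)<72$, and (c) forces $r(C)=64$.

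Now $G=4h-C$ has degree $8$ and square $0$. It is effective and has a special component, so by (b) it is the class of an irreducible curve. Hence $G$ is nef. But $G\cdot z=G^2-(4-\frac nm)\,G\cdot h<0$, a contradiction.

\subsection*{(a) implies (b)}
Suppose that (b) fails. Choose a special curve $C$ of minimal degree $d\le8$, with $C^2\ge2$ if $d=8$. Then $r(C)\le\min(57,d^2+8)$. Replacing $C$ by a general member of $|C|$, we may assume that it is smooth \cite{SD}.

The class $G=4h-C$ has positive degree, and $G^2=64-8d+C^2>0$. We claim that it is nef. Otherwise $G\cdot\delta<0$ for some $\delta\in\cR$, and $\delta\cdot h\ge d$ because $\delta$ is special. The class $G'=G-\delta$ has $G'^2\ge G^2$ and $G'\cdot G>0$. So it lies in the positive cone, and $0<G'\cdot h\le16-2d$. The Hodge index theorem gives
\[
(16-2d)^2\ge4G'^2\ge4G^2=(16-d)^2-r(C).
\]
Thus $r(C)\ge d(32-3d)$. This exceeds $\min(57,d^2+8)$ for $1\le d\le8$, which proves the claim.

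Let $Y$ be the blow-up of $\PP^3$ along $C$, with exceptional divisor $E$. The strict transform $\tilde S\cong S$ is anticanonical and has normal class $G$. So $-K_Y$ is nef and big. Let $\chi$ be the contraction of the second extremal ray of $Y$.

We show that $\chi$ is not a $K$-trivial divisorial contraction. Suppose it is, with exceptional divisor $Q\sim aH-bE$. The class $Q|_{\tilde S}=ah-bC$ is non-zero, so $Q\cap\tilde S$ is a non-empty curve. Hence $-K_Y|_Q\not\equiv0$, and $\chi(Q)$ is a curve. Moreover $-K_Y\cdot(Q\cap\tilde S)=K_Y^2\cdot Q=0$, so $\tilde S$ contains a curve contracted by $\chi$.

A general fibre $\ell$ of $Q\to\chi(Q)$ is the reduced exceptional curve of the minimal resolution of a transversal Du Val singularity. So $Q\cdot\ell=-2$. From $K_Y\cdot\ell=0$ we get $E\cdot\ell=4H\cdot\ell$, and hence $-2=(a-4b)\,H\cdot\ell$. Thus $H\cdot\ell\le2$. Every irreducible contracted curve is a component of a specialization of $\ell$, so it has $H$-degree $1$ or $2$. Therefore $S$ contains a line or a conic, and $d\le2$. But the blow-up of $\PP^3$ along a line or a conic is Fano, a contradiction.

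So $\chi$ is either $K$-negative or a flopping contraction. In the first case put $Y'=Y$ and $\psi'=\chi$. In the second, let $Y'$ be the flop. It is smooth with $-K_{Y'}$ nef and big, so its other extremal ray is $K$-negative; let $\psi'$ be the contraction of that ray. In both cases $\psi'$ is a Mori fibration, or a divisorial contraction onto a Fano threefold of Picard number one. We obtain a volume preserving Sarkisov link from $(\PP^3,S)$. The class $-K$ lies strictly between $H$ and $A'$, so the link is not an isomorphism. Hence (a) fails. \qed

\section{Two examples}

Every even lattice of signature $(1,\rho-1)$ with $\rho\le10$ is the Picard lattice of a K3 surface \cite[Corollary 2.9]{Mo}. A given class $h$ of square $4$ can be made nef by a sign change and reflections. By \cite{SD}, it is then very ample if $r$ takes none of the values $1,4,8$.

First take $N=\langle4\rangle\oplus\langle-16\rangle^{\oplus(\rho-1)}$ with $3\le\rho\le10$, and let $h$ generate the first summand. All values of $r$ are divisible by $64$, so Theorem \ref{C} shows that $\Cr(S)$ is finite. There are no $(-2)$-classes, so $\Aut(S)$ is infinite by the Torelli theorem. The surface contains elliptic curves of degree $8$, so neither \cite{Ta} nor \cite{APZ} applies.

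The second example shows that ``infinite index'' in Corollary \ref{B} cannot be strengthened to ``finite''. It also shows that the dichotomy of \cite{APZ}, where $\Cr(S)$ is trivial or of finite index, fails for $\rho=3$. The idea of extending automorphisms along a pencil of plane cubics is from \cite{Og2}.

\begin{proposition}\label{example}
For every $n\ge2$ there is a smooth quartic $S$ with $\rho=3$, $\Delta(\Pic S)=18n$, and $\Cr(S)$ infinite. If $18n>10^{462}$, then $\Cr(S)$ also has infinite index in $\Aut(S)$.
\end{proposition}

\begin{proof}
Let $N$ have basis $h,\ell,e$ with $h^2=4$, $h\cdot\ell=1$, $\ell^2=-2$, $e^2=-2n$, and $e$ orthogonal to $h$ and $\ell$. Then $r(ah+j\ell+ke)=9j^2+8nk^2$. So $N$ is the Picard lattice of a smooth quartic $S$ containing a line $\ell$.

Projection from $\ell$ gives a genus one fibration with fibre class $F=h-\ell$. Its generic fibre is a smooth cubic $C\subset\PP^2_K$, where $K=\CC(t)$. The lattice $F^\perp=\ZZ F\oplus\ZZ e$ contains no $(-2)$-class, so all fibres are irreducible. Hence $e|_C$ is a line bundle of degree zero and infinite order. Translation by it is an automorphism $\tau$ of $C$, and so of $S$, of infinite order.

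The line bundle $\mathcal O_C(2)\otimes\tau^*\mathcal O_C(-1)$ has degree three and is not isomorphic to $\mathcal O_C(1)$. A general divisor over $K$ in its linear system therefore consists of three distinct non-collinear geometric points. The conics through them define a birational self-map of $\PP^2_K$, and they cut out the complete system $|\tau^*\mathcal O_C(1)|$ on $C$. After composition with an element of $\mathrm{PGL}_3(K)$, this map restricts to $\tau$. Since $\PP^2_K$ is the generic fibre of the projection of $\PP^3$ from $\ell$, we get $\tau\in\Cr(S)$. The last statement follows from Theorem \ref{A}.
\end{proof}

\end{document}
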